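\documentclass{article}
\usepackage{theorem,latexsym,amsmath,amssymb,amscd}

\theoremstyle{change}
\theorembodyfont{\rm}
\newtheorem{prop}{Proposition:}[section]
\newtheorem{theo}[prop]{Theorem:}
\newtheorem{lem}[prop]{Lemma:}
\newtheorem{defi}[prop]{Definition:}
\newtheorem{cons}[prop]{Construction:}
\newtheorem{coro}[prop]{Corollary:}
\newtheorem{exam}[prop]{Example:}
\newtheorem{rema}[prop]{Remark:}
\newtheorem{nota}[prop]{Notation:}
\newtheorem{leer}[prop]{}
\newenvironment{proof}{\par\noindent\textbf{Proof}}{\hfill$\Box$\par\medskip}

\def\cB{\mathcal{B}}\def\cC{\mathcal{C}}\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}\def\cH{\mathcal{H}}\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}\def\cW{\mathcal{W}}
\def\Cat{\mathcal{C}\!at}\def\Top{\mathcal{T}\!op}\def\SSets{\mathcal{SS}ets}
\def\id{\mathrm{id}}\def\Id{\mathrm{Id}}\def\we{\mathrm{we}}
\def\Lax{\mathrm{Lax}}\def\Ho{\mathrm{Ho}}\def\Sing{\mathrm{Sing}}
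\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\textbf{Categories of Simplices for Algebras Over $\Cat$-Operads
and Iterated Loop Spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fiedorowicz, Stelzer and Vogt that
algebras over a $\Sigma$-free $\Cat$-operad $\cM$ and algebras over its
classifying operad $B\cM$ have equivalent homotopy categories. We adapt the
category of simplices so that it turns a simplicial $N\cM$-algebra into an
$\cM$-algebra in $\Cat$, and we deduce from Quillen's Theorem A that the last
vertex map is still a weak equivalence. We also give a short, independent
proof of their theorem on the homotopy type of homotopy colimits of
$\cM$-algebras.
\end{abstract}

\section{Introduction}
An action of a $\Cat$-operad $\cM$ on a small category induces an action of the
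topological operad $B\cM$ on its classifying space. After group completion,
permutative categories produce infinite loop spaces in this way \cite{May1},
and $n$-fold monoidal categories produce $n$-fold loop spaces \cite{BFSV}.

It is much harder to see that every homotopy type is reached. For permutative
categories this is a theorem of Thomason \cite{Thom2}, reproved and refined by
Mandell \cite{Mandell}; equivariant versions are due to Lenz \cite{Lenz}.
Fiedorowicz, Stelzer and Vogt \cite{FSV} treated $\Sigma$-free operads which
satisfy a factorization condition. Their main theorem is that the classifying
space functor induces an equivalence
$$
\Cat^{\cM}[\we^{-1}]\simeq \Top^{B\cM}[\we^{-1}]. \eqno(A)
$$
They derive it from a second theorem: for each diagram $X$ of $\cM$-algebras
and lax morphisms the comparison map
$$
\hocolim^{N\cM}N\str X\longrightarrow N(\hocolim^{\cM}X) \eqno(B)
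$$
is a weak equivalence. We give new proofs of both theorems.

The earlier proofs of (A) have two steps. First, coherence theory is used to
replace a $B\cM$-space by a simplicial object in $\Cat^{\cM}$ \cite{FV}. Then
the simplicial direction is removed. In \cite{FSV} this is done by means of
(B). In the sequel \cite{FSV2} it is done by a rectification built from trees
and categories of operators. The latter is the simplest proof known to us, and
it already dispenses with the factorization condition. Fiedorowicz and Vogt
\cite{FV2} explain why the obvious realization functors cannot carry out the
second step.

Our proof needs neither step. For the trivial operad, (A) is the classical
consequence of the fact that the last vertex map $N(\Delta/X)\to X$ is a weak
equivalence \cite[VI.3]{Ill}. For a general $\Sigma$-free operad we enlarge
the category of simplices $\Delta/X$ of an $N\cM$-algebra $X$ to an
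$\cM$-algebra $RX$, whose objects are formal words in the simplices of $X$. The
last vertex map extends to a natural homomorphism
$$
\varepsilon: NRX\longrightarrow X .
$$
Each comma category of the inclusion $\Delta/X\to RX$ is the category of
simplices of the nerve of a category with a terminal object. So $\varepsilon$
is a weak equivalence (Theorem \ref{eps}), and (A) follows formally
(Theorem \ref{main}).

The use of formal words to make an action strict is familiar from coherence
theory \cite{May1,Power}, and $RX$ is close in spirit to Mandell's inverse
$K$-theory functor \cite{Mandell}. The construction of $RX$ and the comma
category argument appear to be new.

For (B) we keep the plan of Thomason \cite{Thom1} and of \cite{FSV}, which is
to resolve $X$ by free diagrams. The difficulty is to show that the categorical
homotopy colimit preserves this resolution. In \cite{FSV} this takes a lax
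extra degeneracy, constructed in an appendix, and Street's rectification. We
observe instead that the factorization condition provides an adjoint functor,
which identifies certain comma categories with finite products of values of $X$
up to homotopy (Lemma \ref{key}).

Section 2 lists the standard facts we use. Sections 3 and 4 contain the whole
proof of (A). In Section 5 we construct the homotopy colimit, and in Section 6
we prove (B). Section 7 returns to loop spaces. No result of
\cite{FV,FSV,FSV2} is used in Sections 2--6.

\section{Categorical prerequisites}
We fix an operad $\cM$ in $\Cat$ which is \textit{$\Sigma$-free}, meaning that
$\Sigma_n$ acts freely on the objects of $\cM(n)$. Nothing is assumed about
$\cM(0)$ or $\cM(1)$. We write $A(K_1,\ldots,K_n)$ for the action of
$A\in\cM(n)$, and we call strict maps of algebras \textit{homomorphisms}.
$N$ is the nerve, $B=|N|$, and $\Top$ is the category of $k$-spaces. The
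categories of algebras over $\cM$, $N\cM$ and $B\cM$ are denoted by
$\Cat^{\cM}$, $\SSets^{N\cM}$ and $\Top^{B\cM}$. A functor is a \textit{weak
equivalence} if its nerve is a weak homotopy equivalence. In each category of
algebras, $\we$ is the class of homomorphisms whose underlying map is a weak
equivalence.

\begin{leer}\label{free}
Let $F$ denote the free algebra functor, both in $\Cat$ and in $\SSets$:
$$
FC=\coprod_{n\ge0}\cM(n)\times_{\Sigma_n}C^n,\qquad
FK=\coprod_{n\ge0}N\cM(n)\times_{\Sigma_n}K^n .
$$
Since $\Sigma_n$ acts freely, a chain of morphisms in
$\cM(n)\times_{\Sigma_n}C^n$ has a unique lift to $\cM(n)\times C^n$ with a
prescribed lift of its first object. Hence
$$
NFC=FNC .
$$
The nerve is fully faithful and preserves products. Therefore
$N:\Cat^{\cM}\to\SSets^{N\cM}$ is fully faithful.
\end{leer}

\begin{leer}\label{classical}
The proof of Theorem \ref{eps} uses two classical results.
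\begin{enumerate}
\item[(1)] A natural transformation induces a homotopy. In particular, a
functor with an adjoint is a weak equivalence, and a category with an initial
or terminal object is contractible. A functor $i:\cC\to\cD$ is a weak
equivalence if all comma categories $i/D$ are contractible (Theorem A)
\cite[\S1]{Quillen}.
\item[(2)] For a simplicial set $K$ let $\Delta/K$ be the category of pairs
$(q,y)$ with $y\in K_q$; a morphism $(p,\theta^*y)\to(q,y)$ is a map
$\theta:[p]\to[q]$. The \textit{last vertex map} $N(\Delta/K)\to K$ sends a
chain $(q_0,y_0)\to\cdots\to(q_n,y_n)$ to $\nu^*y_n$, where $\nu(r)$ is the
image of $q_r\in[q_r]$ in $[q_n]$. It is a weak equivalence
\cite[VI.3.3]{Ill}, \cite[18.9.3]{Hirsch}.
\end{enumerate}
\end{leer}

\begin{leer}\label{model}
The category $\SSets^{N\cM}$ is a cofibrantly generated simplicial model
category whose weak equivalences and fibrations are detected in $\SSets$ (see
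\cite{BM}). In particular, $\SSets^{N\cM}[\we^{-1}]$ exists, each $FK$ is
cofibrant, and $F$ preserves weak equivalences. In Section 6 we also need the
following.
\begin{enumerate}
\item[(1)] A degreewise weak equivalence of bisimplicial sets induces a weak
equivalence of diagonals \cite[IV.1.7]{GJ}.
\item[(2)] For $Z:\cL\to\Cat$ let $\cL\int Z$ be the Grothendieck construction.
The map $\eta:N(-/\cL)\times_{\cL}NZ\to N(\cL\int Z)$ induced by the functors
$(L/\cL)\times Z(L)\to\cL\int Z$, $(\lambda:L\to L',z)\mapsto(L',\lambda z)$,
is a weak equivalence \cite[Thm.~1.2]{Thom0}.
\item[(3)] In a simplicial model category the coend $N(-/\cL)\otimes_{\cL}-$
sends objectwise weak equivalences of objectwise cofibrant diagrams to weak
equivalences \cite[18.4, 18.5]{Hirsch}. A Reedy cofibrant simplicial object is
degreewise cofibrant \cite[15.3.11]{Hirsch}, and its realization is cofibrant
\cite[VII.3]{GJ}.
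\end{enumerate}
\end{leer}

\section{The algebra of simplices}
In this section $X$ is an $N\cM$-algebra.

\begin{defi}\label{cell}
A \textit{cell} of $X$ is a triple $w=(P,x,t)$ consisting of
\begin{enumerate}
\item[(1)] a poset $P$ which is a disjoint union of $k\ge0$ non-empty finite
chains,
\item[(2)] a simplicial map $x:NP\to X$,
\item[(3)] an object $t=A(p_1,\ldots,p_k)$ of $FP$, where $A\in\cM(k)$ and
$p_1,\ldots,p_k$ are the $k$ maximal elements of $P$ in some order.
\end{enumerate}
By \ref{free}, $x$ extends uniquely to a homomorphism $\hat x:NFP=FNP\to X$.
A \textit{morphism} $(f,u):(P,x,t)\to(P',x',t')$ consists of a homomorphism
$f:FP\to FP'$ with $\hat x'\circ Nf=\hat x$ and a morphism $u:f(t)\to t'$ in
$FP'$. Composition is given by
$$
(f',u')\circ(f,u)=(f'f,\ u'\circ f'(u)).
$$
\end{defi}

We identify two cells if some isomorphism of posets $P\cong P'$ carries $(x,t)$
to $(x',t')$. Such an isomorphism is unique. Indeed, an automorphism of $P$
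which fixes $t$ permutes $p_1,\ldots,p_k$ by a permutation which fixes $A$. By
$\Sigma$-freeness it fixes each $p_r$, and hence each chain pointwise. So the
identification is compatible with morphisms, and we obtain a small category
$RX$. Its objects can be read as words $A(x_1,\ldots,x_k)$ in simplices $x_r$
of $X$ of arbitrary dimensions.

\begin{leer}\label{action}
\textbf{The $\cM$-structure:} For $A\in\cM(n)$ and cells $w_s=(P_s,x_s,t_s)$
put
$$
A(w_1,\ldots,w_n)=\bigl(P_1\sqcup\cdots\sqcup P_n,\ (x_1,\ldots,x_n),\
A(t_1,\ldots,t_n)\bigr),
$$
where $FP_s$ is regarded as a subalgebra of $F(\coprod P_s)$. For
$\alpha:A\to A'$ and $(f_s,u_s):w_s\to w'_s$ put
$$
\alpha\bigl((f_1,u_1),\ldots,(f_n,u_n)\bigr)=\bigl(f,\ \alpha(u_1,\ldots,u_n)\bigr),
$$
where $f:F(\coprod P_s)\to F(\coprod P'_s)$ is the homomorphism which restricts
to $f_s$ on $FP_s$. Then $Nf$ is a map over $X$, because this can be tested on
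each $NP_s$. Moreover $f(A(t_1,\ldots,t_n))=A(f_1t_1,\ldots,f_nt_n)$ is the
source of $\alpha(u_1,\ldots,u_n)$. For a second set of data $\alpha'$,
$(f'_s,u'_s)$ we have
$$
\alpha'(u'_1,\ldots,u'_n)\circ f'(\alpha(u_1,\ldots,u_n))
=(\alpha'\alpha)(u'_1\circ f'_1u_1,\ldots,u'_n\circ f'_nu_n).
$$
So we have defined functors $\cM(n)\times(RX)^n\to RX$.

These functors are unital, associative and equivariant. In each axiom the
posets on the two sides differ by a canonical isomorphism of disjoint unions.
This isomorphism respects the maps $x$ and $f$. It respects $t$ and $u$ because
the same axiom holds in the free algebra on that union. So it is one of our
identifications, and $RX$ is an $\cM$-algebra.

A homomorphism $g:X\to Y$ acts by $(P,x,t)\mapsto(P,gx,t)$ and
$(f,u)\mapsto(f,u)$. We obtain a functor
$$
R:\SSets^{N\cM}\to\Cat^{\cM}.
$$
\end{leer}

\begin{exam}
For the trivial operad, $RX=\Delta/X$. For the operad of monoids, $X$ is a
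simplicial monoid and the objects of $RX$ are finite sequences of simplices. A
morphism $(x_1,\ldots,x_k)\to(y_1,\ldots,y_l)$ cuts $1,\ldots,l$ into $k$
consecutive, possibly empty blocks, and specifies simplicial operators
$\theta_j$ such that $x_r$ is the product of the $\theta_j^*y_j$ over the
$r$-th block.
\end{exam}

\begin{leer}\label{last}
\textbf{The last vertex map:} Let
$$
\sigma:\quad w_0\xrightarrow{(f_1,u_1)}w_1\longrightarrow\cdots
\xrightarrow{(f_q,u_q)}w_q,\qquad w_r=(P_r,x_r,t_r),
$$
be a $q$-simplex of $NRX$. Map each $t_r$ and $u_r$ into $FP_q$ by
$f_q\cdots f_{r+1}$. The images form a $q$-simplex $\tau(\sigma)$ of $NFP_q$,
and we define
$$
\varepsilon(\sigma)=\hat x_q(\tau(\sigma))\in X_q .
$$
\end{leer}

\begin{lem}\label{epshom}
$\varepsilon:NRX\to X$ is a homomorphism of $N\cM$-algebras, natural in $X$.
\end{lem}
\begin{proof}
Let $\theta:[p]\to[q]$ and $f=f_q\cdots f_{\theta(p)+1}$. Then $Nf$ maps
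$\tau(\theta^*\sigma)$ to $\theta^*\tau(\sigma)$, and
$\hat x_q\circ Nf=\hat x_{\theta(p)}$. Hence $\varepsilon$ is simplicial.

Let $a$ be a $q$-simplex of $N\cM(n)$, and let $\sigma_1,\ldots,\sigma_n$ be
$q$-simplices of $NRX$. Let $(P,x,t)$ be the last cell of
$a(\sigma_1,\ldots,\sigma_n)$. By \ref{action},
$$
\tau(a(\sigma_1,\ldots,\sigma_n))=a(\tau(\sigma_1),\ldots,\tau(\sigma_n))
\quad\textrm{in }NFP .
$$
The homomorphism $\hat x$ maps $\tau(\sigma_s)$ to $\varepsilon(\sigma_s)$. So
$\varepsilon(a(\sigma_1,\ldots,\sigma_n))=
a(\varepsilon\sigma_1,\ldots,\varepsilon\sigma_n)$. Naturality holds because
$\tau(\sigma)$ does not depend on the maps $x_r$.
\end{proof}

\begin{theo}\label{eps}
$\varepsilon:NRX\to X$ is a weak equivalence.
\end{theo}
\begin{proof}
Define $i:\Delta/X\to RX$ by $i(q,y)=([q],y,q)$. It sends
$\theta:[p]\to[q]$ to the pair $(F\theta,\ \theta(p)\le q)$. The composite
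$\varepsilon\circ Ni$ is the last vertex map of \ref{classical}(2). So it
suffices to show that $i$ is a weak equivalence.

Fix a cell $w=(P,x,t)$. An object of $i/w$ consists of a simplex $y\in X_q$, a
homomorphism $f:F[q]\to FP$ with $\hat x\circ Nf=\hat y$, and a morphism
$u:f(q)\to t$. Giving $f$ amounts to giving a functor $\rho:[q]\to FP$, and the
condition on $f$ says that $y=\hat x\circ N\rho$. Thus an object of $i/w$ is an
arbitrary diagram
$$
\rho(0)\to\rho(1)\to\cdots\to\rho(q)\xrightarrow{u}t
$$
in $FP$, that is, a $q$-simplex of $N(FP/t)$. A morphism
$(\rho',u')\to(\rho,u)$ is a map $\theta:[p]\to[q]$ with $\rho'=\rho\theta$ and
$u'=u\circ\rho(\theta(p)\le q)$. These equations say that $\theta^*$ takes the
second simplex to the first. Therefore
$$
i/w\ \cong\ \Delta/N(FP/t).
$$
Since $FP/t$ has a terminal object, $i/w$ is contractible by
\ref{classical}(2). Now apply Theorem A.
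\end{proof}

\section{Equivalences of categories}
Let $C$ be an $\cM$-algebra. As $N$ is fully faithful,
$\varepsilon:NRNC\to NC$ is the nerve of a unique homomorphism $e_C:RNC\to C$.
So we have natural weak equivalences
$$
\varepsilon:NR\to\Id\qquad\textrm{and}\qquad e:RN\to\Id .
$$
It remains to draw the formal consequences. We include the existence of the
localization of $\Cat^{\cM}$, so that neither a change of universe nor the
``localization up to equivalence'' of \cite{FSV} is needed. That such an
argument is available was observed by Schlichtkrull and Solberg
\cite[Prop.~A.1]{SS}.

\begin{prop}\label{loc}
Let $\cW\supset\we$ be a class of morphisms in $\SSets^{N\cM}$ with the
two-out-of-three property, such that $\Ho=\SSets^{N\cM}[\cW^{-1}]$ exists.
Denote its preimage in $\Cat^{\cM}$ by $\cW$ as well. Then
$\Cat^{\cM}[\cW^{-1}]$ exists, and $N$ and $R$ induce mutually inverse
equivalences between it and $\Ho$.
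\end{prop}
\begin{proof}
By Theorem \ref{eps} and two-out-of-three, $R$ preserves $\cW$. Let $\cH$ have
the $\cM$-algebras as objects and the morphism sets $\cH(C,D)=\Ho(NC,ND)$. We
show that the evident functor $\delta:\Cat^{\cM}\to\cH$ is the localization.

Let $G:\Cat^{\cM}\to\cD$ invert $\cW$. Then $GR$ induces a functor
$\widetilde G:\Ho\to\cD$, and
$$
\overline G(\varphi)=G(e_D)\circ\widetilde G(\varphi)\circ G(e_C)^{-1},
\qquad\varphi\in\cH(C,D),
$$
defines a functor with $\overline G\delta=G$. To see that it is unique,
represent $\varphi$ by a zigzag in $\SSets^{N\cM}$. By naturality of
$\varepsilon$, $\varphi$ is the composite of $\delta(e_C)^{-1}$, the image of
this zigzag under $\delta R$, and $\delta(e_D)$. So $\cH$ is generated by
morphisms $\delta(g)$ and inverses of such morphisms.

Finally, $\varepsilon$ and $e$ become natural isomorphisms in the localized
categories.
\end{proof}

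\begin{theo}\label{main}
For every $\Sigma$-free operad $\cM$ in $\Cat$, the nerve and the topological
realization induce equivalences of categories
$$
\Cat^{\cM}[\we^{-1}]\simeq\SSets^{N\cM}[\we^{-1}]\simeq\Top^{B\cM}[\we^{-1}].
$$
\end{theo}
\begin{proof}
The first equivalence is Proposition \ref{loc}. Realization and the singular
functor preserve finite products, so they lift to an adjunction between
$N\cM$-algebras and $B\cM$-algebras. Both functors preserve weak equivalences,
and the unit and counit are weak equivalences.
\end{proof}

\section{The homotopy colimit functor}
We turn to (B). The construction in this section is that of
\cite[Sections 4, 5]{FSV}; for related general theory see \cite{BKP,Weber}. We
index operations by finite sets, which removes the permutations from the
formulas.

\begin{nota}
For a set $I$ with $n$ elements let
$\cM(I)=\cM(n)\times_{\Sigma_n}\mathrm{Bij}(\{1,\ldots,n\},I)$. The action of
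$c\in\cM(I)$ on a family $(K_i)_{i\in I}$ is written $c(K_i)$. For a map
$\varphi:I\to J$, operad composition is a functor
$$
\cM(J)\times\prod_{j\in J}\cM(\varphi^{-1}j)\to\cM(I),\qquad
(b,(c_j))\mapsto b(c_j).
$$
The unit of the operad is $1$.
\end{nota}

\begin{defi}
A \textit{lax morphism} $k:C\to S$ of $\cM$-algebras is a functor together with
morphisms $\bar k(c):c(kK_i)\to k(c(K_i))$. These are natural in $c\in\cM(I)$
and in the $K_i$, compatible with bijections of $I$, and satisfy
$$
\bar k(1)=\id,\qquad \bar k(b(c_j))=\bar k(b)\circ b(\bar k(c_j)).
$$
A \textit{2-cell} $\tau:k\Rightarrow k'$ is a natural transformation with
$\tau\circ\bar k(c)=\bar k'(c)\circ c(\tau)$. This defines a 2-category
$\Cat^{\cM}\Lax$.

Let $\cL$ be a small category and $X:\cL\to\Cat^{\cM}\Lax$ a functor. We call
$X$ \textit{strict} if it takes values in $\Cat^{\cM}$. A \textit{lax cocone}
from $X$ to $S$ consists of lax morphisms $k_L:X(L)\to S$ and 2-cells
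$k_\lambda:k_L\Rightarrow k_{L'}X(\lambda)$ for $\lambda:L\to L'$, such that
$k_{\id}=\id$ and $k_{\mu\lambda}=k_\mu X(\lambda)\circ k_\lambda$. The
\textit{homotopy colimit} $\hocolim^{\cM}X$ is the target of a universal lax
cocone: each lax cocone is obtained from this one by composing with a unique
homomorphism.
\end{defi}

\begin{cons}\label{H}
Let $X$ be strict, and write $\lambda K$ for $X(\lambda)(K)$. An object of the
category $H(X)$ is a tuple $(I,a,(L_i,K_i))$ with $I$ a finite set,
$a\in\cM(I)$, $L_i\in\cL$ and $K_i\in X(L_i)$. We identify tuples which differ
by a bijection of index sets; by $\Sigma$-freeness this bijection is unique.
A morphism to $(J,b,(L'_j,K'_j))$ is represented by a tuple
$m=(\varphi,\lambda,c,\gamma,h)$, where
$$
\varphi:I\to J,\qquad \lambda_i:L_i\to L'_{\varphi(i)},\qquad
c_j\in\cM(\varphi^{-1}j),
$$
$$
\gamma:a\to b(c_j),\qquad h_j:c_j(\lambda_iK_i)\to K'_j .
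$$
On these tuples we impose the equivalence relation generated by
$$
(\varphi,\lambda,c',\,b(\kappa_j)\circ\gamma,\,h')\ \sim\
(\varphi,\lambda,c,\,\gamma,\,(h'_j\circ\kappa_j(\lambda_iK_i)))\eqno(\ast)
$$
for morphisms $\kappa_j:c_j\to c'_j$. If $m'=(\psi,\mu,d,\delta,g)$ is a
further morphism, with target $(J',b',(L''_l,K''_l))$, we put
$$
m'\circ m=\bigl(\psi\varphi,\ (\mu_{\varphi(i)}\lambda_i),\ (d_l(c_j)),\
\delta(c_j)\circ\gamma,\ (g_l\circ d_l(\mu_jh_j))\bigr).
$$
Changing $m$ by $(\ast)$ along $(\kappa_j)$ changes the composite along
$(d_l(\kappa_j))$. Changing $m'$ along $(\kappa_l)$ changes it along
$(\kappa_l(c_j))$. So composition is well defined. It is associative and
unital, entry by entry, by the operad and algebra axioms.

The operad acts as in \ref{action}. One takes the disjoint union of the index
sets, applies the given object or morphism of $\cM(n)$ to the entries $a$,
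respectively $\gamma$, and keeps all other data. Thus $H(X)$ is an
$\cM$-algebra, functorial in $X$.
\end{cons}

\begin{prop}\label{univ}
If $X$ is strict, $H(X)$ is a homotopy colimit of $X$.
\end{prop}
\begin{proof}
Put $\iota_L(K)=(*,1,(L,K))$ and
$$
\iota_L(h)=(\id,\id,1,\id,h),\quad
\bar\iota_L(c)=(I\to*,\id,c,\id,\id),\quad
\iota_\lambda=(\id,\lambda,1,\id,\id).
$$
This is a lax cocone: naturality of $\bar\iota_L(c)$ in $c$ is an instance of
$(\ast)$, and the other identities hold for the representatives.

For a lax cocone $k$ to $S$ and a tuple $m$ as in \ref{H} define
$$
m_j^k=k(h_j)\circ\bar k(c_j)\circ c_j(k_{\lambda_i}):\
c_j(k_{L_i}K_i)\to k_{L'_j}K'_j,
$$
$$
r(I,a,(L_i,K_i))=a(k_{L_i}K_i),\qquad r(m)=b(m^k_j)\circ\gamma(k_{L_i}K_i).
$$
For $k=\iota$ these formulas give back the object and the morphism. So $r$ is
the only possible homomorphism with $r\iota=k$. It respects $(\ast)$ because
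$\bar k(c)$ is natural in $c$. It respects the action and satisfies $r\iota=k$
by inspection.

It remains to check composition. Since $k_{\mu_j}$ is a 2-cell and
$k_{\mu\lambda}=k_\mu X(\lambda)\circ k_\lambda$,
$$
k_{\mu_j}\circ m_j^k=k(\mu_jh_j)\circ\bar k(c_j)\circ c_j(k_{\mu_j\lambda_i}).
$$
Naturality and associativity of $\bar k$ now give
\begin{align*}
(m')_l^k\circ d_l(m_j^k)
&=k(g_l)\circ\bar k(d_l)\circ d_l(k_{\mu_j}\circ m_j^k)\\
&=k(g_l\circ d_l(\mu_jh_j))\circ\bar k(d_l(c_j))\circ
d_l(c_j)(k_{\mu_j\lambda_i})\ =\ (m'm)^k_l .
\end{align*}
By naturality of the transformation induced by $\delta$ we conclude that
$$
r(m')\circ r(m)=b'\bigl((m')^k_l\circ d_l(m^k_j)\bigr)\circ
(\delta(c_j)\circ\gamma)(k_{L_i}K_i)=r(m'm).
$$
\end{proof}

\begin{leer}\label{str}
\textbf{Strictification:} For $\cL=*$ we obtain a universal lax morphism
$\iota:C\to\str C=H(C)$. Hence $\str$ is a functor
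$\Cat^{\cM}\Lax\to\Cat^{\cM}$, and $\iota$ is natural for lax morphisms. A
2-cell between morphisms to $S$ is a morphism to the arrow algebra $S^{[1]}$.
So composition with $\iota$ is an isomorphism of categories
$$
\Cat^{\cM}(\str C,S)\cong\Cat^{\cM}\Lax(C,S).
$$
Let $r:\str C\to C$ be the homomorphism with $r\iota=\id$. It is natural for
homomorphisms. The morphisms $\bar\iota(a)$ form a natural transformation
$\id\Rightarrow\iota r$, by $(\ast)$ with $\kappa=\gamma$. So $r$ is a weak
equivalence.
\end{leer}

\begin{leer}\label{T}
The 2-category $\Cat^{\cM}$ has all weighted colimits \cite{BKP}. For a strict
diagram $Y$ let $TY=(-/\cL)\otimes_{\cL}Y$; this is a 2-functor of $Y$. A
homomorphism $TY\to S$ is a family of functors $L/\cL\to\Cat^{\cM}(Y(L),S)$,
natural in $L$. Such a family is determined by its values on the objects
$\id_L$ and on the arrows $\id_L\to\lambda$. These values form precisely a lax
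cocone whose $k_L$ are homomorphisms. By \ref{str} we therefore have
$$
\hocolim^{\cM}X=T\str X
$$
for every diagram $X$, strict or not. For strict $X$ this is naturally
isomorphic to $H(X)$, by \ref{univ}.
\end{leer}

\section{On the homotopy type of the homotopy colimit}
Let $Q$ be a cofibrant replacement functor on $\SSets^{N\cM}$ and let
$W=N(-/\cL)$. For a diagram $Y$ of $N\cM$-algebras put
$$
\Phi Y=\hocolim^{N\cM}Y=W\otimes_{\cL}QY .
$$
By \ref{model}(3), $\Phi$ preserves objectwise weak equivalences. If $Y$ is a
strict diagram of $\cM$-algebras, the nerves of the universal functors
$(L/\cL)\times Y(L)\to TY$ induce a natural homomorphism
$$
\beta(Y):\Phi NY\to W\otimes_{\cL}NY\to NTY .
$$
The comparison map (B) is $\alpha(X)=\beta(\str X)$. It is natural for strictly
commuting maps of diagrams in $\Cat^{\cM}\Lax$.

\begin{defi}[\cite{FSV}]\label{fact}
For $\varphi:I\to J$, $a\in\cM(I)$ and $b\in\cM(J)$ let $\cC(a,b,\varphi)$ be
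the category of pairs $(c,\gamma)$ with $c_j\in\cM(\varphi^{-1}j)$ and
$\gamma:a\to b(c_j)$. A morphism $(c,\gamma)\to(c',\gamma')$ is a family
$\kappa_j:c_j\to c'_j$ with $\gamma'=b(\kappa_j)\circ\gamma$. The operad
satisfies the \textit{factorization condition} if every component of every
$\cC(a,b,\varphi)$ has an initial object.
\end{defi}

\begin{theo}\label{hoco}
Let $\cM$ be a $\Sigma$-free operad satisfying the factorization condition.
Then
$$
\alpha(X):\hocolim^{N\cM}N\str X\to N(\hocolim^{\cM}X)
$$
is a weak equivalence for every diagram $X:\cL\to\Cat^{\cM}\Lax$.
\end{theo}

We call an augmented simplicial object $Y_\bullet\to Y$ in $\SSets$ a
\textit{resolution} if $\diag Y_\bullet\to Y$ is a weak equivalence. We use the
same word for categories, by applying $N$, and for diagrams, objectwise. We
show that both sides of $\alpha$ preserve resolutions, and that they agree on
free diagrams. Only the first lemma needs the factorization condition.

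\begin{lem}\label{key}
Suppose $\cM$ satisfies the factorization condition. If $X_\bullet\to X$ is a
resolution of strict diagrams, then $H(X_\bullet)\to H(X)$ is a resolution.
\end{lem}
\begin{proof}
Let $\cB=H(*)$, where $*$ is the terminal diagram, and let $p:H(X)\to\cB$ be
the functor which forgets the $K_i$ and the $h_j$. By $(\ast)$, a morphism
$(I,a,(L_i))\to(J,b,(L'_j))$ in $\cB$ consists of $\varphi$, $\lambda$ and a
component of $\cC(a,b,\varphi)$. Fix an object $z=(J,b,(L'_j))$ of $\cB$ and
consider the functor
$$
s:\prod_{j\in J}X(L'_j)\to p/z,\qquad
K'\mapsto\bigl((J,b,(L'_j,K'_j)),\ \id_z\bigr),
$$
which sends a family of morphisms $g$ to $(\id,\id,1,\id,g)$. It is natural in
$X$.

We claim that $s$ has a left adjoint. Let $(w,m)$ be an object of $p/z$, where
$w=(I,a,(L_i,K_i))$ and $m$ is given by $\varphi$, $\lambda$ and a component
$\cC_0$. Let $(c^0,\gamma^0)$ be initial in $\cC_0$. The morphisms
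$(w,m)\to s(K')$ are the morphisms $w\to(J,b,(L'_j,K'_j))$ lying over $m$.
By $(\ast)$ they form the set
$$
\mathop{\mathrm{colim}}_{(c,\gamma)\in\cC_0^{\mathrm{op}}}\
\prod_{j}X(L'_j)\bigl(c_j(\lambda_iK_i),K'_j\bigr)
\ \cong\ \prod_{j}X(L'_j)\bigl(c^0_j(\lambda_iK_i),K'_j\bigr),
$$
naturally in $K'$. This proves the claim, so $s$ is a weak equivalence.

Write $p_k$ for the projection $H(X_k)\to\cB$. A finite product of resolutions
is a resolution. Using $s$ and \ref{model}(1) we see that $p_\bullet/z\to p/z$
is a resolution for each $z$.

To finish we use the bisimplicial set from Quillen's proof of Theorem A. For a
functor $p:\cE\to\cB$ let
$$
S(p)_{m,n}=\coprod_{z_0\to\cdots\to z_n}N_m(p/z_0).
$$
For fixed $m$, the fibre of $S(p)_{m,\bullet}\to N_m\cE$ over
$e_0\to\cdots\to e_m$ is the contractible simplicial set $N(pe_m/\cB)$. Hence
$\diag S(p)\to N\cE$ is a weak equivalence, natural in $\cE$ over $\cB$. For
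fixed $n$, the augmentation $S(p_\bullet)\to S(p)$ is a sum of the resolutions
$N(p_\bullet/z_0)\to N(p/z_0)$. By \ref{model}(1),
$\diag S(p_\bullet)\to\diag S(p)$ is a resolution, and hence so is
$NH(X_\bullet)\to NH(X)$.
\end{proof}

\begin{lem}\label{Phi}
If $Y_\bullet\to Y$ is a resolution of diagrams of $N\cM$-algebras, then
$\Phi Y_\bullet\to\Phi Y$ is a resolution.
\end{lem}
\begin{proof}
Colimits of $N\cM$-algebras are formed degreewise, in algebras over the set
operads $N_n\cM$, and $(K\otimes Y)_n$ is the coproduct of $K_n$ copies of
$Y_n$. Consequently $W\otimes_{\cL}-$ commutes with $\diag$. By the Yoneda
lemma in each degree, $\diag$ is also the realization functor of the simplicial
category $\SSets^{N\cM}$.

Choose Reedy cofibrant replacements $Y'_\bullet(L)\to QY_\bullet(L)$,
functorially in $L$, and consider
$$
W\otimes_{\cL}\diag Y'_\bullet=\diag(W\otimes_{\cL}Y'_\bullet)
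\longrightarrow\diag\Phi Y_\bullet\longrightarrow W\otimes_{\cL}QY .
$$
The first arrow is a weak equivalence by \ref{model}(1) and (3). The composite
is induced by $\diag Y'_\bullet\to QY$, which is an objectwise weak equivalence
of objectwise cofibrant diagrams. So the composite is a weak equivalence by
\ref{model}(3), and hence so is the second arrow.
\end{proof}

\begin{lem}\label{freecase}
$\alpha(FZ)$ is a weak equivalence for every diagram $Z:\cL\to\Cat$.
\end{lem}
\begin{proof}
We first treat $\beta(FZ)$. The diagram $NFZ=FNZ$ is objectwise cofibrant, so
$\Phi NFZ\to W\otimes_{\cL}FNZ$ is a weak equivalence. As an enriched left
adjoint, $F$ preserves tensors and coends. Moreover
$(-/\cL)\times_{\cL}Z=\cL\int Z$, by Section 5 for the trivial operad. So the
second map in $\beta(FZ)$ is
$$
F(\eta):F(W\times_{\cL}NZ)\to FN(\cL{\textstyle\int}Z),
$$
which is a weak equivalence by \ref{model}(2).

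Now compare $\beta(\str FZ)$ with $\beta(FZ)$ along $r:\str FZ\to FZ$. By
\ref{str}, $\Phi Nr$ is a weak equivalence. It remains to show that $Tr$ is
one. Let $v:FZ\to\str FZ$ be the objectwise homomorphism which agrees with
$\iota$ on $Z$. Then $rv=\id$. The morphisms
$\bar\iota(c):c(\iota z_i)\to\iota(c(z_i))$, for $z_i\in Z(L)$, form a 2-cell
$v\Rightarrow\iota$, by associativity of $\bar\iota$. Since $v=vr\iota$, it
corresponds under \ref{str} to a 2-cell $vr\Rightarrow\id$. All of this is
natural in $L$. Applying the 2-functor $T$ we get $Tr\circ Tv=\id$ and a
natural transformation $Tv\circ Tr\Rightarrow\id$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{hoco}}\quad
Suppose first that $X$ is strict. Let $X_k=F^{k+1}X$ be its bar construction,
where we suppress the forgetful functor. The underlying augmented simplicial
categories have an extra degeneracy \cite[9.8]{May}, so $X_\bullet\to X$ is a
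resolution. Consider the commutative square
$$
\begin{CD}
\diag\Phi N\str X_\bullet @>{\diag\alpha(X_\bullet)}>> \diag NH(X_\bullet)\\
@VVV @VVV\\
\Phi N\str X @>{\alpha(X)}>> NH(X).
\end{CD}
$$
The top map is a weak equivalence by \ref{freecase} and \ref{model}(1), and the
right map by \ref{key}. By \ref{str}, $\str X_\bullet\to\str X$ is a
resolution, so the left map is a weak equivalence by \ref{Phi}. Hence
$\alpha(X)$ is a weak equivalence.

For general $X$, the diagram $Y=\str X$ is strict. The maps
$\str(\iota):Y\to\str Y$ and $r:\str Y\to Y$ are maps of strict diagrams. Their
composite is the identity, because
$r\circ\str(\iota)\circ\iota=r\circ\iota\circ\iota=\iota$. So
$\alpha(X)=\beta(Y)$ is a retract of the weak equivalence
$\beta(\str Y)=\alpha(Y)$. \hfill$\Box$

\begin{rema}
Realization preserves tensors, coends and cofibrant algebras. So Theorem
\ref{hoco} also identifies $B(\hocolim^{\cM}X)$ with the homotopy colimit of
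the $B\cM$-spaces $B\str X(L)$. If $X$ is strict, these may be replaced by the
$BX(L)$, by \ref{str}.
\end{rema}

\section{Applications}
Let $\cM_n$, $\mathcal{B}r$ and $\widetilde\Sigma$ be the $\Sigma$-free operads
for $n$-fold monoidal, strict braided monoidal and permutative categories, and
let $\cC_n$ be the little $n$-cubes operad. Their classifying operads are
connected by chains of weak equivalences of $\Sigma$-free operads to $\cC_n$
\cite{BFSV}, to $\cC_2$ \cite{Fied}, and to $\cC_\infty$ \cite{May1},
respectively. Such a chain induces an equivalence between the homotopy
categories of algebras (see \cite{May1,BM}). So Theorem \ref{main} gives

\begin{coro}
There are equivalences of categories
$$
\begin{array}{rcl}
\Cat^{\cM_n}[\we^{-1}]&\simeq&\Top^{\cC_n}[\we^{-1}],\\
\Cat^{\mathcal{B}r}[\we^{-1}]&\simeq&\Top^{\cC_2}[\we^{-1}],\\
\Cat^{\widetilde\Sigma}[\we^{-1}]&\simeq&\Top^{\cC_\infty}[\we^{-1}].
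\end{array}
$$
\end{coro}

In particular, each $n$-fold loop space, being a $\cC_n$-space, is weakly
equivalent to the classifying space of an $n$-fold monoidal category. This
category is explicit: change operads to obtain a $B\cM_n$-space $Y$, and form
$R\,\Sing Y$.

\begin{rema}
Proposition \ref{loc} also applies to the class of homomorphisms which become
weak equivalences after group completion. It reduces the group completed
statements of \cite[Section 8]{FSV}, among them Thomason's theorem, to the
corresponding statements about spaces, which rest on May's recognition
principle \cite{May,May1}.

Since Theorem \ref{main} does not involve the factorization condition, it
covers weak braided monoidal categories as well. This case was left open in
\cite{FSV} and was settled by Solberg \cite{Solberg}; it also follows from
\cite{FSV2}.
\end{rema}

\end{document}
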